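\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
 \def\@oddfoot{}\let\@evenfoot\@oddfoot}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newdefinition{example}{Example}

\newcommand{\CSP}[1]{\mathrm{CSP}(#1)}
\newcommand{\VCSP}[1]{\mathrm{VCSP}(#1)}
\newcommand{\MinCSP}[1]{\mathrm{Min\,CSP}(#1)}
\newcommand{\APX}{\mathrm{APX}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{frontmatter}

\title{Eliminating Hard Constraints from the Constant-Factor Approximation of General-Valued CSPs}
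\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a general-valued constraint satisfaction problem $\VCSP\Gamma$, one minimizes a sum of non-negative functions from a fixed finite language $\Gamma$, and infinite values express hard constraints. We study which of these problems have a constant-factor approximation algorithm, with no restriction on the finite domain or on the language. We introduce four algebraic conditions on $\Gamma$ and prove that they are necessary: three of them unless $\PT=\NP$, and the fourth unless the Unique Games Conjecture fails. Our main theorem says that, when the conditions hold, the hard constraints can be eliminated. The problem then reduces, with constant loss, to a finite-valued Min CSP that has a near-unanimity polymorphism and symmetric polymorphisms of all arities, although $\Gamma$ itself may have neither. Consequently, our conditions are sufficient for all general-valued languages if and only if the two known necessary conditions are sufficient for finite-valued ones. We do not settle this last question. Independently of it, we prove a dichotomy between constant-factor approximability and NP-hardness for all languages that, in a precise sense, cannot express a cut problem, and for all languages whose functions have at most one zero. The latter include Min Ones and Min Sol over every finite domain.
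\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Many minimization problems combine two kinds of local requirements. Some must be obeyed, while others can be violated at a price. In {\sc Vertex Cover}, for instance, each edge must be covered, and each vertex would prefer to stay out of the cover. The general-valued constraint satisfaction problem is the standard framework for such problems. One fixes a finite domain $A$ and a finite set $\Gamma$ of functions on $A$ with values in $\mathbb{Q}_{\ge0}\cup\{\infty\}$. The problem $\VCSP\Gamma$ asks to minimize a weighted sum of functions from $\Gamma$, each applied to some of the variables. Its special cases include the decision CSP (values $0$ and $\infty$), Min CSP (values $0$ and $1$), finite-valued CSP (no infinite values), and problems with hard constraints and unary costs, such as Min Ones, Min Sol and MinCostCSP.

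Exact solvability in this framework is understood. Kolmogorov, Krokhin and Rol\'{\i}nek~\cite{KKR} reduced its classification to that of decision CSPs, which was later completed by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. The next natural question is which problems $\VCSP\Gamma$ belong to $\APX$, that is, can be approximated within a constant factor in polynomial time.

Hard constraints change the nature of this question. For a finite-valued language containing equality, membership in $\APX$ depends only on the polymorphisms of the zero-cost relations. It requires, on the core, a near-unanimity (NU) polymorphism and symmetric polymorphisms of all arities~\cite{DKM}. Neither requirement survives in the general-valued setting. {\sc Min Ones 2-Sat} has a 2-approximation algorithm but no symmetric binary polymorphism. Hard linear equations rule out an NU polymorphism, and yet they can be harmless. In this paper we find versions of these conditions that do survive, and we show that, once they hold, hard constraints add no difficulty of their own.

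{\bf Related Work.}
Boolean Min CSP and Min Ones were classified by Khanna, Sudan, Trevisan and Williamson~\cite{KSTW}; see~\cite{JN} for the corresponding Max Sol and Min Sol problems on larger domains. Our starting point is the work of Dalmau, Krokhin and Manokaran~\cite{DKM} on finite-valued languages. They reduced the finite-valued case to Min CSP, characterized the finiteness of the integrality gap of the basic LP relaxation, and proved the necessity of an NU polymorphism. By a theorem of Ene, Vondr\'ak and Wu~\cite{EVW}, an infinite gap implies hardness under the Unique Games Conjecture (UGC) when equality is in the language. A proof of the UGC has recently been announced~\cite{OpenAI}. We keep the conjecture as an explicit hypothesis wherever it is used.

Recent work with hard constraints concerns MinCostCSP, where all unary cost functions are available. DeHaan, Huang and Lee~\cite{DHL} showed that a conservative NU polymorphism is necessary there, and that, under the UGC, it is not sufficient. Kozik and \v{Z}ivn\'y~\cite{KZ} proved a dichotomy for MinCostCSPs with a conservative majority polymorphism and left the general case open. They also record an observation of Brady that identities satisfied by polymorphisms cannot describe the boundary. Our conditions avoid this obstacle because they also record which arguments of a polymorphism suffice to guarantee zero cost.

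{\bf Contributions.}
We call a polymorphism {\em guarded} by some of its arguments if it returns a zero-cost tuple whenever these arguments have zero cost and the others are feasible. Guarded polymorphisms define a variety $\W$, the {\em soft variety} of $\Gamma$. On each finite algebra in $\W$, the language can express equality as a soft constraint. We prove that a constant-factor approximation algorithm requires tractable feasibility, a guarded cube term, and NU and symmetric terms in $\W$.

Our main result is a reduction in the converse direction. Under these four conditions, $\VCSP\Gamma$ reduces to a Min CSP with an NU polymorphism and symmetric polymorphisms of all arities. The reduction is not by gadgets. It computes arbitrary, possibly very expensive, feasible solutions and substitutes them for the unguarded arguments of polymorphisms. We do this once to shrink the domains until an NU operation appears, and once more to break the symmetries of the hard constraints.

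Thus the classification of all general-valued languages, including all MinCostCSPs, comes down to a single statement about Min CSP: that NU and symmetric polymorphisms together are sufficient. We do not prove this statement, so our classification is conditional in the way that the one in~\cite{KKR} originally was. The hardness results and the reduction do not depend on it. Neither does the complete dichotomy that we obtain when $\W$ is trivial, or when every function in $\Gamma$ has at most one zero.

\section{Preliminaries}

Let $A$ be a finite set. A {\em cost function} is a map $\varrho:A^r\to\mathbb{Q}_{\ge0}\cup\{\infty\}$ that is not identically $\infty$, and a {\em general-valued language} $\Gamma$ is a finite set of cost functions. An instance of $\VCSP\Gamma$ has a finite set $V$ of variables and a list of constraints $\varrho(\bar v)$ with positive rational weights. The cost of an assignment $s:V\to A$ is the weighted sum of the values $\varrho(s(\bar v))$. An {\em $\alpha$-approximation algorithm} runs in polynomial time and, whenever the optimum $\opt$ is finite, returns an assignment of cost at most $\alpha\cdot\opt$. For a finite set $\Delta$ of relations, $\CSP\Delta$ asks to satisfy all constraints, and $\MinCSP\Delta$ asks to minimize the weight of the violated ones.

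\subsection{Hard and soft constraints}

For $\varrho\in\Gamma$, let
\[
F_\varrho=\{\bar a\mid \varrho(\bar a)<\infty\},\qquad Z_\varrho=\{\bar a\mid\varrho(\bar a)=0\},
\]
and let $\Gamma^\circ$ consist of all these relations that are non-empty. A {\em mixed instance} has {\em hard constraints} $R(\bar v)$ with $R\in\Gamma^\circ$, and weighted {\em soft constraints} $(Z_\varrho,F_\varrho)(\bar v)$ with $Z_\varrho\ne\emptyset$. An assignment $s$ is {\em feasible} if it satisfies the hard constraints and $s(\bar v)\in F_\varrho$ for each soft constraint. It {\em satisfies} a soft constraint if $s(\bar v)\in Z_\varrho$. Its cost is the weight of the soft constraints that it does not satisfy.

An endomorphism of $\Gamma^\circ$ preserves feasibility and does not increase this cost. By Lemma~\ref{le:mixed}(1,2) below, we can therefore restrict $\Gamma$ to the core of $\Gamma^\circ$ while changing approximation ratios only by a constant factor. {\em From now on, $\Gamma^\circ$ is a core}, i.e., all its endomorphisms are automorphisms. We write $\alg A$ for the algebra on $A$ whose operations are the idempotent polymorphisms of $\Gamma^\circ$. These are the operations $t$ that satisfy $t(x,\dots,x)=x$ and, applied coordinatewise, preserve every relation in $\Gamma^\circ$.

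\begin{lemma}\label{le:mixed}
There is a constant $\kappa=\kappa(\Gamma)$ such that the following hold.
\begin{enumerate}
\item An $\alpha$-approximation algorithm for mixed instances gives a $\kappa\alpha$-approximation algorithm for $\VCSP\Gamma$.
\item If $\VCSP\Gamma\in\APX$, then $\CSP{\Gamma^\circ}\in\PT$ and mixed instances have a $c$-approximation algorithm for some constant $c$.
\item The same ratio $c$ is achievable if any fixed finite set of relations invariant under $\alg A$ is also allowed in hard constraints.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing all finite positive values in $\Gamma$ by $1$ changes costs by a bounded factor, so assume that this has been done. A constraint with $Z_\varrho=\emptyset$ is then a hard constraint plus a constant cost, and every other constraint is a soft constraint. This gives (1).

For (2), take a $c_0$-approximation algorithm for $\VCSP\Gamma$. Consider a feasible mixed instance with at most $m$ hard constraints ($m\ge1$), least soft weight $w$ and total soft weight $W$; put $w=W=1$ if there are no soft constraints. Replace a hard $F_\varrho$ by $\varrho$ with weight $w/(2c_0m)$, and a hard $Z_\varrho$ by $\varrho$ with weight $c_0W+w$. The algorithm returns an assignment of cost at most $c_0\opt+w/2$. This assignment is feasible for the mixed instance. Its cost there is $0$ if $\opt=0$, and at most $(c_0+1)\opt$ otherwise. Checking the output also decides feasibility.

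For (3), recall that an invariant relation has a primitive positive definition from $\Gamma^\circ$, equality and singleton relations~\cite{BJK}. Substitute these definitions, and remove equalities by identifying variables. Add variables $x_a$ for $a\in A$, with a hard constraint $R(x_{a_1},\dots,x_{a_r})$ for each $R\in\Gamma^\circ$ and $\bar a\in R$. Replace each constraint $v\in\{a\}$ by the identification of $v$ with $x_a$. In a feasible assignment $s$, the map $a\mapsto s(x_a)$ is an automorphism of $\Gamma^\circ$. Applying its inverse gives a feasible assignment of the original instance with the same cost.
\end{proof}

\subsection{Algebra}
\label{sec:algebra}

All algebras in this paper are idempotent. We identify terms of $\alg A$ with the operations they define. We write $\HS(\alg B)$ for the class of quotients of subalgebras of $\alg B$. A relation $R\subseteq B^n$ is {\em subdirect} if each of its unary projections equals $B$. An operation is {\em symmetric} if it is invariant under all permutations of its arguments. An idempotent operation $f$ of arity at least 3 is a {\em weak near-unanimity (WNU)} operation if
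\[
f(y,x,\dots,x)=f(x,y,\dots,x)=\dots=f(x,\dots,x,y),
\]
and it is an {\em NU} operation if this common value is $x$.

A subuniverse $B'$ of $\alg B$ {\em absorbs} $\alg B$ via a $k$-ary term $t$, $k\ge2$, if $t(b_1,\dots,b_k)\in B'$ whenever all but at most one of the $b_i$ lie in $B'$~\cite{BKabs}. Every singleton absorbs via an NU term. We will use two standard facts.

\begin{observation}\label{obs:abs}
\begin{enumerate}
\item Given finitely many subuniverses that absorb $\alg B$ via one $k$-ary term, if any $k-1$ or fewer of them intersect, then they all intersect.
\item A subuniverse that absorbs via $t$ or via $t'$ also absorbs via $t(t'(\bar x_1),\dots,t'(\bar x_k))$, where the $\bar x_i$ are disjoint tuples of variables. So finitely many absorptions, in algebras of one signature, have a common witness.
\end{enumerate}
\end{observation}

For (1), use induction on the number of subuniverses, and apply the term to $k$ elements, each of which is allowed to miss a different one.

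A {\em cube term blocker} of $\alg B$ is a pair of subuniverses $\emptyset\ne C\subsetneq U$ such that every term $t$ has an argument $j$ with $t(\bar u)\in C$ for all tuples $\bar u$ over $U$ with $u_j\in C$. An algebra is {\em affine} if its universe carries an abelian group such that $x-y+z$ is a term operation and every term operation has the form $\sum_i\lambda_ix_i$, with group endomorphisms $\lambda_i$ summing to $1$.

\begin{theorem}\label{the:knownNU}
A finite idempotent algebra $\alg B$ with no cube term blocker and no non-trivial affine algebra in $\HS(\alg B)$ has an NU term.
\end{theorem}

This combines known results. The absence of blockers gives a cube term~\cite{MMM}. Hence the variety of $\alg B$ is congruence modular~\cite{BIMMVW}, and its abelian algebras are affine~\cite{FM}. The absence of non-trivial abelian algebras in $\HS(\alg B)$ makes the variety congruence meet-semidistributive~\cite{HM,Valeriote}, and so congruence distributive. Finally, a congruence distributive variety with a cube term has an NU term~\cite{BIMMVW}.

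\begin{theorem}[\cite{BB,KKMM}]\label{the:jonsson}
Let $\alg B$ be a finite idempotent algebra with an NU term, and let $B'$ be a subuniverse. Suppose that there are binary term operations $b_0=x,b_1,\dots,b_n=y$ and ternary term operations $d_1,\dots,d_n$ with
\[
\{b_{i-1}(x,y),b_i(x,y)\}=\{d_i(x,x,y),d_i(x,y,y)\},\qquad d_i(B',B,B')\subseteq B',
\]
where the first equality is between sets of operations. Then $B'$ absorbs $\alg B$.
\end{theorem}

The hypothesis is J\'onsson absorption, whose directed and undirected forms are equivalent~\cite{KKMM}. It implies absorption in finitely related algebras~\cite{BB}, and algebras with an NU term are finitely related~\cite{BP}.

We also need the following complexity results.

\begin{theorem}\label{the:known}
Let $\Delta$ be a finite set of relations on a finite set.
\begin{enumerate}
\item If $\Delta$ has a WNU polymorphism, then $\CSP\Delta$ is in $\PT$, even with singleton relations added. If $\Delta$ is a core without one, then $\CSP\Delta$ is NP-complete~\cite{BJK,MM,Bulatov,Zhuk}.
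\item If $\Delta$ contains equality and all singletons and has no NU polymorphism, then $\MinCSP\Delta\notin\APX$ unless $\PT=\NP$~\cite{DKM}.
\item If $\Delta$ contains equality and lacks a symmetric polymorphism of some arity, then the basic LP has infinite integrality gap~\cite{Kun}, and so $\MinCSP\Delta\notin\APX$ unless the UGC fails or $\PT=\NP$~\cite{EVW,DKM}.
\item For $k\ge3$ and $\epsilon>0$, it is NP-hard to approximate minimum vertex cover in $k$-uniform hypergraphs within a factor $k-1-\epsilon$~\cite{DGKR}.
\end{enumerate}
\end{theorem}

\section{Results}

The statements come first. The proofs of the algorithmic results follow, and the hardness proofs close the section.

\subsection{Formal statements of main results}

We write $t(\bar x;\bar y)$ for a term of $\alg A$ whose variables are split into a non-empty tuple $\bar x$ of {\em guards} and a possibly empty tuple $\bar y$ of {\em unguarded} variables. The term is {\em guarded} if
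\[
t(Z_\varrho,\dots,Z_\varrho;F_\varrho,\dots,F_\varrho)\subseteq Z_\varrho\qquad\text{for all }\varrho\in\Gamma .
\]
Two closure properties are immediate.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item A term that depends only on its guards is guarded.
\item If $t$ is guarded, $s_1,\dots,s_m$ are guarded with guards $\bar x$, and $q_1,\dots,q_n$ are arbitrary terms, then $t(s_1,\dots,s_m;q_1,\dots,q_n)$ is guarded with guards $\bar x$.
\end{enumerate}

The {\em soft variety} $\W$ of $\Gamma$ consists of the algebras in the variety generated by $\alg A$ that satisfy
\[
t(\bar x;\bar y)= t(\bar x;\bar y')\qquad\text{for every guarded term }t .
\]
Lemma~\ref{le:soft} will show that $\Gamma$ expresses soft equality on every finite algebra in $\W$. In particular, it expresses the minimum $s$--$t$ cut problem whenever $\W$ is non-trivial.

A {\em guarded cube term} is a term $t$ whose variables are indexed by the non-empty subsets $X$ of $\{1,\dots,k\}$, for some $k$, with the following property. For each $i\le k$, substituting $y$ for the variables with $i\in X$, and $x$ for the others, gives a guarded term $u_i(x;y)$. An ordinary cube term is one for which each $u_i$ equals $x$.

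Our conditions are the following.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item $\alg A$ has a WNU term.
\item $\alg A$ has a guarded cube term.
\item $\W$ has an NU term.
\item $\W$ has symmetric terms of all arities.
\end{enumerate}

\begin{example}\label{ex:soft}
\begin{enumerate}
\item Suppose that $\Gamma$ contains the function that is $0$ on equal pairs and $1$ on the others. Then guarded terms do not depend on their unguarded variables, and $\W$ is the whole variety of $\alg A$. The four conditions amount to NU and symmetric polymorphisms, as in~\cite{DKM}.
\item For {\sc Min Ones 2-Sat}, the majority operation $m$ is guarded by any two of its variables. So $\W$ satisfies $x=m(x,y,x)=m(x,y,y)=y$ and is trivial. All four conditions hold.
\item Let $A=\mathbb{Z}_2\times\{0,1\}$. The hard constraints are singletons, ternary linear equations on first coordinates, and 2-clauses on second coordinates. The cost of a label is its second coordinate. There is no NU polymorphism. However, the operation $(x+y+z,\ m(x,y,z))$ is a WNU guarded by any two variables, and again all four conditions hold.
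\item Let $A=\{0,1,*\}$, with the hard relation $A^2\setminus\{(0,0),(1,1)\}$ and unit cost for the label $*$. This is {\sc Odd Cycle Transversal}, the hard example of~\cite{DHL}. Let $t$ be guarded and let $\bar a,\bar b$ be Boolean tuples. The values $t(\bar a;\bar b)$ and $t(\neg\bar a;*,\dots,*)$ are Boolean and are related, so they differ. Hence $t(\bar a;\bar b)$ does not depend on $\bar b$, and the subalgebra $\{0,1\}$ lies in $\W$. Negation is an automorphism of it, so (C4) fails.
\end{enumerate}
\end{example}

Our main result removes the hard constraints.

\begin{theorem}\label{the:reduction}
Let $\Gamma$ satisfy {\rm (C1)--(C3)}. Then there is a finite set $\Delta$ of relations on a finite set, with an NU polymorphism, such that every $\alpha$-approximation algorithm for $\MinCSP\Delta$ gives a $\kappa\alpha$-approximation algorithm for $\VCSP\Gamma$. Here $\kappa$ depends only on $\Gamma$, and $\alpha\ge1$ may depend on the number of variables. If $\Gamma$ also satisfies {\rm (C4)}, then $\Delta$ can be chosen to have, in addition, symmetric polymorphisms of all arities.
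\end{theorem}

The languages that this theorem misses are all hard.

\begin{theorem}\label{the:hard}
Assume that $\PT\ne\NP$ and that $\VCSP\Gamma\in\APX$. Then $\Gamma$ satisfies {\rm (C1)--(C3)}. If the UGC holds, then $\Gamma$ also satisfies {\rm (C4)}.
\end{theorem}

\begin{theorem}\label{the:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[\rm (F)] $\MinCSP\Delta\in\APX$ for every $\Delta$ that has an NU polymorphism and symmetric polymorphisms of all arities.
\item[\rm (G)] $\VCSP\Gamma\in\APX$ for every general-valued $\Gamma$ that satisfies {\rm (C1)--(C4)}.
\end{enumerate}
\end{theorem}

We leave (F) open. If it holds, then Theorems~\ref{the:hard} and~\ref{the:equiv} classify all general-valued languages under the UGC. The next dichotomy needs neither (F) nor the UGC.

\begin{theorem}\label{the:dichotomy}
Suppose that $\W$ is trivial, or that every function in $\Gamma$ has at most one zero. If $\alg A$ has a WNU term and every non-empty $Z_\varrho$ absorbs the algebra $F_\varrho$, then $\VCSP\Gamma\in\APX$. Otherwise, $\VCSP\Gamma\notin\APX$ unless $\PT=\NP$.
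\end{theorem}

For example, take any hard relations on a finite set of non-negative integers containing $0$. Minimize either the weighted sum of the labels (Min Sol) or the weight of the variables with non-zero labels (Min Ones). Unless $\PT=\NP$, the problem is in $\APX$ exactly when $\alg A$ has a WNU term and $\{0\}$ absorbs $\alg A$.

\subsection{Retracting to a near-unanimity instance}
\label{sec:retract}

We first show that identities of $\W$ have derivations that involve no nesting of terms.

\begin{lemma}\label{le:chain}
Let $\bar x=(x_1,\dots,x_n)$, and let $\W$ satisfy $s(\bar x)=s'(\bar x)$. Then $s$ and $s'$ are joined by a sequence of $n$-ary terms in which any two consecutive terms are, in some order, $t(\bar x;\bar x)$ and $t(\bar x;x_1,\dots,x_1)$ for a guarded term $t$.
\end{lemma}

\begin{proof}
Let $\alg T$ be the algebra of $n$-ary terms. Consider all pairs $(t(\bar a;\bar b),t(\bar a;\bar b'))$, where $t$ is guarded and $\bar a,\bar b,\bar b'$ are tuples over $\alg T$. They form a reflexive and symmetric relation. It is compatible with $\alg T$, because a term applied to guarded terms in disjoint variables is guarded. Its transitive closure $\theta$ is thus a congruence, and $\alg T/\theta\in\W$. Hence $(s,s')\in\theta$.

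It remains to join the two entries of one such pair. The term $t'(\bar x;\bar y)=t(\bar a(\bar x);\bar b(\bar y))$ is guarded. We have $t'(\bar x;\bar x)=t(\bar a;\bar b)$ and, by idempotence, $t'(\bar x;x_1,\dots,x_1)=t(\bar a;x_1,\dots,x_1)$. The same argument joins the last term to $t(\bar a;\bar b')$.
\end{proof}

For the rest of this subsection and the next one, let $V$ be a finite set and let $S$ be a non-empty subuniverse of $\alg A^V$. In the reduction, $S$ will be the set of feasible assignments. Put $D_v=\pr_vS$. A {\em guarded polynomial} of $S$ is a family $g=(g_v)_{v\in V}$ of operations on the sets $D_v$ of the form
\[
g_v(\bar x)=t(\bar x;r_1(v),\dots,r_n(v)),
\]
where $t$ is guarded and $r_1,\dots,r_n\in S$. By (G2), guarded polynomials are closed under composition. They preserve $S$ and its projections. The following consequence of the definition is what makes them useful, since it holds however expensive the $r_i$ are.

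\begin{observation}\label{obs:preserve}
If $\pr_{\bar v}S\subseteq F_\varrho$, then every guarded polynomial preserves $Z_\varrho\cap\pr_{\bar v}S$.
\end{observation}

We now retract $S$ as far as guarded polynomials allow. Retracting a decision instance along polynomials is a technique of Mar\'oti~\cite{Maroti}, also used in~\cite{Bulatov}.

\begin{lemma}\label{le:retract}
There is a unary guarded polynomial $e$ with $e\circ e=e$ such that, for every $v\in V$ and every unary guarded polynomial $g$, the map $e_v\circ g_v$ is injective on $E_v=e_v(D_v)$. The maps $e_v$ can be computed in polynomial time, given elements $r^{v,d}\in S$ with $r^{v,d}(v)=d$ for all $v\in V$ and $d\in D_v$.
\end{lemma}

\begin{proof}
Start with the identity. While some $v$ and $g$ violate the condition, replace $e$ by the $|A|!$-th iterate of $e\circ g\circ e$. The new $e$ satisfies $e\circ e=e$. No set $E_w$ grows and $E_v$ shrinks, so there are at most $|V||A|$ rounds.

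To search for $g$, note that $g_v$ depends only on the term $t$ and the values $r_i(v)$. After identifying the unguarded variables that receive equal values, we may assume that $t$ has at most $|A|$ unguarded variables and that the $r_i$ are among the $r^{v,d}$. So there is a constant number of candidates for each $v$. Only the tables of the maps $e_w$ need to be stored.
\end{proof}

Fix such an $e$. For a term $t$ of $\alg A$, let $t^e$ be the family of operations $e_v\circ t$, restricted to the sets $E_v$. These operations are idempotent. The map $t\mapsto t^e$ sends projections to projections, and it commutes with identifying, permuting and adding variables. It need not commute with composition. Let $\alg E_v$ be the algebra on $E_v$ with the operations $t^e$. It is determined by $D_v$ and $e_v$, so only finitely many algebras $\alg E_v$ arise as $V$, $S$ and $e$ vary.

Let $\Cl$ be the set of all families $h=(h_v)$ of idempotent operations on the sets $E_v$ that are restrictions of guarded polynomials. It contains every $t^e$ and is closed under composition. Let $\alg E^+_v$ be the algebra on $E_v$ with the operations from $\Cl$. We call $h(\bar x;\bar y)\in\Cl$ {\em guarded} if it is the restriction of $t(\bar x;\bar y,r_1,\dots,r_n)$ for some guarded term $t$ with guards $\bar x$ and some $r_i\in S$. Properties (G1) and (G2) hold in $\Cl$, and $t^e$ is guarded whenever $t$ is.

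\begin{lemma}\label{le:basic}
Let $v\in V$.
\begin{enumerate}
\item If $h(x;y)\in\Cl$ is guarded and $c\in E_v$, then $x\mapsto h_v(x;c)$ permutes $E_v$.
\item Let $\alg Q\in\HS(\alg E_v)$. Suppose that, for each guarded term $t$, the operation $t^e$ of $\alg Q$ does not depend on its unguarded variables. If $\W$ satisfies $s=s'$, then $s^e=s'^{\,e}$ in $\alg Q$. In particular, $t^e$ is NU or symmetric in $\alg Q$ whenever $t$ is so in $\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $c=r(v)$ for some $r\in S$. So the map is the restriction of $g_v$ for a unary guarded polynomial $g$. Its values lie in $E_v$, so it agrees with $e_v\circ g_v$ there, and Lemma~\ref{le:retract} applies.

(2) Apply $t\mapsto t^e$ to the sequence from Lemma~\ref{le:chain}. By assumption, consecutive operations are equal in $\alg Q$.
\end{proof}

\begin{lemma}\label{le:NU}
Assume {\rm (C2)} and {\rm (C3)}. There is a term $f$ in the operation symbols $t^e$, depending only on $\Gamma$, that is an NU term of every algebra $\alg E_v$.
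\end{lemma}

\begin{proof}
There are finitely many such algebras. By Observation~\ref{obs:abs}(2), it is enough to check the hypotheses of Theorem~\ref{the:knownNU} for each of them.

Suppose that $C\subsetneq U$ is a cube term blocker of $\alg E_v$. Let $t$ be a guarded cube term, and let $X$ index the argument of $t^e$ given by the definition of a blocker. Choose $i\in X$ and $c\in C$. Then $x\mapsto u_i^e(x;c)$ maps $U$ into $C$, contradicting Lemma~\ref{le:basic}(1).

Suppose next that $\HS(\alg E_v)$ contains a non-trivial affine algebra. Then it contains a simple affine algebra $\alg Q$, say a quotient of the subalgebra $U$. Let $\Lambda$ be the set of endomorphisms $\lambda$ of the group $Q$ for which $x+\lambda(y-x)$ is a term operation. This is a ring containing all coefficients of term operations. Submodules give congruences, so $Q$ is a simple $\Lambda$-module.

We claim that, for every guarded $t$, each unguarded variable of $t^e$ has coefficient $0$ in $\alg Q$. Otherwise, let $\lambda\ne0$ be such a coefficient. Identifying all the other variables gives a guarded $h(x;y)\in\Cl$ that acts on $Q$ as $x+\lambda(y-x)$. Choose $a$ with $\lambda a\ne0$. By simplicity, there is $\mu\in\Lambda$ with $\mu\lambda a=a$. Let $m$ be a term of $\alg E_v$ that acts on $Q$ as $x+\mu(y-x)$. Then $h'(x;y)=m(x,h(x;y))$ is guarded and acts as $x+\mu\lambda(y-x)$. Let $c\in U$ represent $0$. By Lemma~\ref{le:basic}(1), the map $x\mapsto h'_v(x;c)$ permutes $U$, so it induces a permutation of $Q$. But the induced map $x\mapsto x-\mu\lambda x$ sends both $0$ and $a$ to $0$. This proves the claim.

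By (C3) and Lemma~\ref{le:basic}(2), $\alg Q$ has an NU operation $\sum_i\lambda_ix_i$. The NU identities force every $\lambda_i$ to be $0$, whereas the $\lambda_i$ sum to $1$. This is a contradiction.
\end{proof}

\subsection{Symmetric operations}
\label{sec:sym}

The algebras $\alg E_v$ need not have symmetric terms, as {\sc Min Ones 2-Sat} shows. In that example, one can round a half-integral LP solution by consulting a fixed satisfying assignment $r$~\cite{HMNT}. In our language, $m(x,y,r)$ is a symmetric guarded polynomial. We now prove that such polynomials exist in general.

The first lemma is a special case of known consistency theorems; see~\cite{BKrobust,Kozik}. We include a short proof for NU algebras.

\begin{lemma}\label{le:mixing}
Let $\alg B$ be a finite idempotent algebra with a $k$-ary NU term $f$, and let $\mathcal R$ be a finite set of subdirect subuniverses of powers of $\alg B$. Call a projection $\pr_{i,j}R$, with $R\in\mathcal R$ and $i\ne j$, a {\em step}. Suppose that, for some $L\ge1$, every composition of $L$ steps equals $B^2$. Then there is $b\in B$ such that $(b,\dots,b)\in R$ for all $R\in\mathcal R$.
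\end{lemma}

\begin{proof}
We use induction on $|B|$, and assume that $|B|\ge2$. Call a subuniverse {\em good} if it is proper, non-empty, and absorbs via $f$. For $B'\subseteq B$, let $R[B']$ be the set of tuples of $R$ with all entries in $B'$.

We first find a good $B'$ such that every $R[B']$ is subdirect over $B'$. Suppose that there is none. We define good sets $B_0,B_1,\dots$, starting with a singleton $B_0=\{b_0\}$. Given $B_n$, choose $R$ such that $R[B_n]$ is not subdirect over $B_n$. Then there are a set $J$ of coordinates and a coordinate $j\notin J$ such that
\[
B_{n+1}=\{a_j\mid \bar a\in R,\ a_i\in B_n\text{ for all }i\in J\}
\]
is non-empty and does not contain $B_n$. Indeed, if $R[B_n]\ne\emptyset$, let $j$ be a coordinate where subdirectness fails and let $J$ contain all the others. If $R[B_n]=\emptyset$, let $J\cup\{j\}$ be a minimal set of coordinates that cannot all lie in $B_n$. Since $R$ is subdirect, $J\ne\emptyset$ and $B_{n+1}$ absorbs via $f$. So $B_{n+1}$ is good.

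Unfolding the definition of $B_n$ gives a tree-shaped CSP instance with a root and some marked leaves. Each marked leaf is separated from the root by $n$ constraints. The set $B_n$ consists of the root values of the solutions that give all marked leaves the value $b_0$. Take $n=kL$ and $a\notin B_n$. The partial assignment that gives $a$ to the root and $b_0$ to the marked leaves does not extend to a solution. Let $X$ be a minimal set of variables on which it does not extend. Then $|X|<k$, by Observation~\ref{obs:abs}(1) applied to the algebra of solutions. The set $X$ contains the root because $B_n\ne\emptyset$, and it contains a leaf by subdirectness.

The subtree spanned by $X$ branches at fewer than $k-1$ places. So a path in it from the root to a leaf has $L$ consecutive constraints without branching. This stretch separates $X$ into two proper subsets, and the assignment extends from each of them by minimality. By the hypothesis on $L$, the two extensions can be joined along the stretch. The subtrees hanging from the stretch can be filled in by subdirectness. This contradicts the choice of $X$, so $B'$ exists.

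It remains to check the hypothesis for the relations $R[B']$, with $kL$ in place of $L$. Fix a sequence of $kL$ steps, divided into $k$ blocks of length $L$, and let $a,b\in B'$. A {\em realization} of the sequence chooses, for each step, a tuple of its relation $R$, so that consecutive tuples agree on the linking coordinates. By subdirectness, there are realizations $\gamma$ and $\gamma'$ within $B'$ such that $\gamma$ starts at $a$ and $\gamma'$ ends at $b$. For $i\le k$, let $\gamma_i$ follow $\gamma$ before block $i$, follow $\gamma'$ after block $i$, and join them inside block $i$ using values in $B$. Each $\gamma_i$ goes from $a$ to $b$. At each step, at most one of them leaves $B'$. Hence $f(\gamma_1,\dots,\gamma_k)$ is a realization within $B'$ from $a$ to $b$, and the induction hypothesis applies.
\end{proof}

The next proof follows the scheme used for cyclic terms in~\cite{BKabs}. It also uses the familiar fact that the measure of a set cannot decrease along a coupling; see~\cite{BKrobust,Brady}.

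\begin{lemma}\label{le:sym}
Let $\alg B_1,\dots,\alg B_p$ be finite idempotent algebras of one signature, each with an NU term. Suppose that every simple algebra $\alg Q\in\bigcup_i\HS(\alg B_i)$ has a symmetric term of arity $|\Aut\alg Q|$. Then, for every $N$, some $N$-ary term is symmetric in all the $\alg B_i$.
\end{lemma}

\begin{proof}
We first prove a claim. Let $\alg B\in\HS(\alg B_i)$, and let $R$ be a non-empty subuniverse of $\alg B^n$ that is invariant under a transitive group of permutations of the coordinates. Then $R$ contains a constant tuple.

We use induction on $|B|$, and assume that $|B|\ge2$. If $R$ meets $(B')^n$ for a proper subuniverse $B'$, then we apply the induction hypothesis to the intersection. All unary projections of $R$ are equal, so we can assume that $R$ is subdirect. If $\alg B$ has a non-trivial proper congruence, then the image of $R$ in the quotient has a constant tuple, and we can take the corresponding class as $B'$. So we can also assume that $\alg B$ is simple.

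The uniform distribution on $R$ has the same marginal $\mu$ in every coordinate. Let $H$ be the group of automorphisms of $\alg B$ that preserve $\mu$. By simplicity, each relation $\pr_{i,j}R$, viewed as a bipartite graph, is either connected or the graph of an automorphism. In the second case the automorphism lies in $H$, and we call $i$ and $j$ equivalent. Let $\bar R$ be the projection of $R$ onto a set of representatives of the equivalence classes. Each coordinate $i$ of a tuple in $R$ is obtained from its representative by a fixed $\varphi_i\in H$.

Consider $\mathcal R=\{g^{-1}(\bar R)\mid g\in H\}$. Each of its steps is connected and is the support of a distribution with both marginals $\mu$. Let $Y$ be the image of a non-empty proper subset $X\subset B$ under a step. Then $\mu(Y)\ge\mu(X)$, and equality would make $X$ and $Y$ a union of connected components. So $\mu(Y)>\mu(X)$. It follows that every composition of $2^{|B|}$ steps is $B^2$. Lemma~\ref{le:mixing} gives $b$ with $(gb,\dots,gb)\in\bar R$ for all $g\in H$. Thus
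\[
(\varphi_1gb,\dots,\varphi_ngb)\in R\qquad\text{for all }g\in H .
\]
Since $|H|$ divides $|\Aut\alg B|$, repeating variables gives a symmetric term of $\alg B$ of arity $|H|$. Apply it to these tuples. In each coordinate, the arguments form the multiset $(gb)_{g\in H}$, so the result is constant. This proves the claim.

Now fix $N$. For an $N$-tuple $\bar a$ and $\pi\in S_N$, write $\bar a\pi$ for the permuted tuple. Say that an $N$-ary term $s$ is symmetric at $(i,\bar a)$, where $\bar a\in B_i^N$, if $s(\bar a\pi)$ does not depend on $\pi$. Choose $s$ symmetric at as many pairs as possible, and suppose that it fails at $(i,\bar a)$. The tuples $(s(\bar a\pi\sigma))_{\pi\in S_N}$, for $\sigma\in S_N$, generate a subuniverse of $\alg B_i^{S_N}$. It is invariant under right multiplication of the indices. By the claim, there is a term $q$ such that
\[
s'(\bar x)=q\big((s(\bar x\sigma))_{\sigma\in S_N}\big)
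\]
is symmetric at $(i,\bar a)$. By idempotence, $s'$ is also symmetric wherever $s$ is. This contradicts the choice of $s$.
\end{proof}

The key point of the following proof is that a simple quotient of a subalgebra either behaves like a member of $\W$ or is made rigid by the constants.

\begin{lemma}\label{le:symC}
Assume {\rm (C2)--(C4)}. Then $\Cl$ contains, for every $N$, an $N$-ary operation that is symmetric on every $E_v$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{le:sym} to the algebras $\alg E_v^+$. They have the NU operation $f\in\Cl$ from Lemma~\ref{le:NU}, of arity $k$, say. Let $\alg Q$ be a simple quotient of a subalgebra $U$ of $\alg E_v^+$. For $q,q'\in Q$, write $q\sim q'$ if
\[
h(\bar a;q,\bar b)=h(\bar a;q',\bar b)
\]
for all guarded $h(\bar x;y,\bar z)\in\Cl$ and all tuples $\bar a,\bar b$ over $Q$. By (G2), substituting any operation of $\Cl$ for $y$ keeps $h$ guarded. Hence $\sim$ is a congruence of $\alg Q$.

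If $\sim$ is the full relation, then guarded operations of $\alg Q$ do not depend on their unguarded variables. By (C4) and Lemma~\ref{le:basic}(2), $\alg Q$ has symmetric terms of all arities.

Otherwise $\sim$ is equality. We show that $\alg Q$ has no non-trivial automorphism, so that the required symmetric term is the unary one. Let $\varphi\in\Aut\alg Q$, let $q\in Q$, and let $h(\bar x;y,\bar z)\in\Cl$ be guarded. Choose $r\in e(S)$ such that $r(v)\in U$ represents $q$. For $i\le k$, put
\[
\hat h(\bar w,\bar x,\bar z)=f\big(w_1,\dots,w_{i-1},\,h(\bar x;r,\bar z),\,w_{i+1},\dots,w_k\big).
\]
This is the restriction of a guarded polynomial. It is idempotent because $f$ is NU, so $\hat h\in\Cl$. Thus $\varphi$ commutes with $\hat h$, as well as with $f$ and $h$. Computing $\varphi(\hat h(\cdot))$ in these two ways and using that $\varphi$ is onto, we get
\[
f\big(w_1,\dots,h(\bar a;q,\bar b),\dots,w_k\big)=f\big(w_1,\dots,h(\bar a;\varphi q,\bar b),\dots,w_k\big)
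\]
for all $\bar w,\bar a,\bar b$ over $Q$. So $c=h(\bar a;q,\bar b)$ and $c'=h(\bar a;\varphi q,\bar b)$ are interchangeable in each argument of $f$. Replacing one argument at a time gives
\[
c=f(c,\dots,c)=f(c',\dots,c')=c'.
\]
Therefore $q\sim\varphi q$, which means that $\varphi q=q$.
\end{proof}

\subsection{Reduction from general-valued CSP to Min CSP}

\begin{proof}[Proof of Theorem~\ref{the:reduction}]
We treat the case where (C4) holds. For the other case, omit everything concerning the operations $s$.

Let $k$ be the arity of the term $f$ from Lemma~\ref{le:NU}, and let $N=|A|!$. A {\em sort} is an algebra $(E;f,s)$, where $\emptyset\ne E\subseteq A$, $f$ is a $k$-ary NU operation, and $s$ is an idempotent symmetric $N$-ary operation. There are finitely many sorts. Let $\alg C$ be their product. Let $\Delta$ consist of the non-empty subuniverses of $\alg C^j$, for all $j$ up to the largest arity in $\Gamma$. Then $f$ is an NU polymorphism of $\Delta$. If $\alg Q$ is a quotient of a subalgebra of a sort, then $|\Aut\alg Q|$ divides $N$. So Lemma~\ref{le:sym} shows that $\Delta$ has symmetric polymorphisms of all arities.

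By Lemma~\ref{le:mixed}(1), it is enough to approximate a feasible mixed instance $I$. Let $V$ be its set of variables and $S$ its set of feasible assignments. By (C1) and Theorem~\ref{the:known}(1), we can find the elements $r^{v,d}$, and the projection of $S$ onto each constraint scope, in polynomial time. Compute $e$ by Lemma~\ref{le:retract}. For each constraint of $I$ with scope $\bar v=(v_1,\dots,v_j)$, put
\[
R=e(\pr_{\bar v}S)=\pr_{\bar v}S\cap(E_{v_1}\times\dots\times E_{v_j}).
\]
For a soft constraint $(Z_\varrho,F_\varrho)(\bar v)$, also put $Z=R\cap Z_\varrho$. By Observation~\ref{obs:preserve}, $\Cl$ preserves all these relations $R$ and $Z$.

The NU operations $f_v$ are computed from $e$ by evaluating the fixed term $f$. We next compute idempotent symmetric operations $s_v:E_v^N\to E_v$ that jointly preserve the relations $R$ and $Z$. This is a CSP instance of polynomial size. It has a variable with domain $E_v$ for each $v$ and each multiset of size $N$ over $E_v$. Its constraints are singletons, for idempotence, and copies of the relations $R$ and $Z$, one for each choice of $N$ tuples. It has a solution by Lemma~\ref{le:symC}. Its relations have bounded arity and are preserved by $(f_v)$. So it can be written over the product of all $k$-ary NU algebras on subsets of $A$, and solved by Theorem~\ref{the:known}(1). Each variable $v$ now has the sort $\sigma(v)=(E_v;f_v,s_v)$.

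We define an instance $I'$ of $\MinCSP\Delta$ on the same variables. For a relation $P$ among the $R$ and $Z$, with scope $\bar v$, let
\[
P^{\uparrow}=\{(c_1,\dots,c_j)\in C^j\mid (c_1(\sigma(v_1)),\dots,c_j(\sigma(v_j)))\in P\}.
\]
If $P\ne\emptyset$, then $P^\uparrow\in\Delta$. Let $W$ be the total soft weight of $I$. Put each $R^\uparrow(\bar v)$ into $I'$ with weight $W+1$, and each non-empty $Z^\uparrow(\bar v)$ with its original weight. Let $W_0$ be the weight of the soft constraints with $Z=\emptyset$.

Applying $e$ to an optimal assignment for $I$ keeps all satisfied soft constraints satisfied. Placing the resulting values in the coordinates $\sigma(v)$ shows that $\opt(I')+W_0\le\opt(I)$. Conversely, take an assignment for $I'$ of cost $\beta\le\alpha\cdot\opt(I')$. If $\beta\le W$, then it satisfies all the constraints $R^\uparrow$. Reading off the coordinates $\sigma(v)$ then gives a feasible assignment for $I$ of cost $\beta+W_0$. If $\beta>W$, then any element of $S$ has cost less than $\beta$. In both cases we obtain a feasible assignment of cost at most $\alpha\cdot\opt(I)$.
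\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:equiv}]
Theorem~\ref{the:reduction} shows that (F) implies (G). Conversely, let $\Delta$ be as in (F), and view it as a $\{0,1\}$-valued language. Its core has an NU polymorphism $f$ and idempotent symmetric polymorphisms of all arities. This gives (C1), (C3) and (C4). The term $f(x_{\{1\}},\dots,x_{\{k\}})$ is a guarded cube term, so (C2) holds and (G) applies.
\end{proof}

\subsection{Algorithms}

\begin{proof}[Proof of Theorem~\ref{the:dichotomy}]
Suppose first that (C1) holds and that each non-empty $Z_\varrho$ absorbs $F_\varrho$. By Observation~\ref{obs:abs}(2), one $k$-ary term witnesses all these absorptions. In a mixed instance, the feasible assignments satisfying a given soft constraint then absorb the algebra of all feasible assignments. By Observation~\ref{obs:abs}(1), a set of soft constraints can be satisfied by a feasible assignment as soon as all its subsets of size less than $k$ can. Using Theorem~\ref{the:known}(1), list the subsets of size less than $k$ that cannot. Compute a $(k-1)$-approximate minimum-weight hitting set for them~\cite{BYE}, and find a feasible assignment that satisfies all the remaining soft constraints. The constraints violated by an optimal assignment form a hitting set, so this is a $(k-1)$-approximation. By Lemma~\ref{le:mixed}(1), $\VCSP\Gamma\in\APX$.

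For the converse, by Theorem~\ref{the:hard}, it suffices to derive the absorptions from (C2) and (C3). Take any $S$ and $e$ as in Subsection~\ref{sec:retract}, and any $\bar v$ and $\varrho$ such that $\pr_{\bar v}S$ is contained in $F_\varrho$ and meets $Z_\varrho$. Put $R=e(\pr_{\bar v}S)$ and $Z=R\cap Z_\varrho$. View $R$ as a subalgebra of the product of the algebras $\alg E_{v_i}$. It has an NU term by Lemma~\ref{le:NU}.

We claim that $Z$ absorbs $R$. If $\varrho$ has only one zero, then $Z$ is a singleton and this is clear. If $\W$ is trivial, apply Lemma~\ref{le:chain} to the identity $x=y$. For each guarded term $t$ used in the resulting sequence, put $d(x,z,y)=t(x,y;x,z)$. The operations $d^e$ satisfy $d^e(Z,R,Z)\subseteq Z$ and the other hypotheses of Theorem~\ref{the:jonsson}. This proves the claim.

Only finitely many algebras $R$ and subuniverses $Z$ arise. So one term, of an arity $k$ depending only on $\Gamma$, witnesses all these absorptions. Apply Observation~\ref{obs:abs}(1) to $e(S)$, and recall that $e$ keeps satisfied soft constraints satisfied. We conclude that, for every $S$, a finite family of conditions $s(\bar v)\in Z_\varrho$ with $\pr_{\bar v}S\subseteq F_\varrho$ has a solution $s\in S$ whenever any $k-1$ or fewer of them do.

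Now let $S\subseteq A^{A^k}$ be the set of $k$-ary terms. Consider the conditions $t(\bar a_1,\dots,\bar a_k)\in Z_\varrho$ on $t\in S$, for all $\varrho$ and all $\bar a_1,\dots,\bar a_k\in F_\varrho$ of which at most one lies outside $Z_\varrho$. Any $k-1$ of them are satisfied by a projection. Hence one term satisfies them all, and it witnesses the required absorptions.
\end{proof}

\subsection{Hardness results}

We begin with a gadget that turns guarded terms into soft constraints. Let $\emptyset\ne P\subseteq Q\subseteq A^n$, and let $\bar p$ and $\bar q$ list the elements of $P$ and $Q$. Put
\[
P^*=\{t(\bar p;\bar q)\mid t\text{ a guarded term}\},\qquad Q^*=\{t(\bar p;\bar q)\mid t\text{ a term}\}.
\]

\begin{lemma}\label{le:gadget}
If $\VCSP\Gamma\in\APX$, then there is a constant $c'=c'(\Gamma,P,Q)$ with the following property. For every finite set of relations invariant under $\alg A$, instances with these hard relations and with soft constraints $(P^*,Q^*)$ have a $c'$-approximation algorithm.
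\end{lemma}

\begin{proof}
Replace a soft constraint of weight $w$ by fresh variables that form the table of an operation $t$ of arity $|P|+|Q|$. Add hard constraints saying that $t$ is a term and that the scope equals $t(\bar p;\bar q)$. These relations are invariant. For each $\varrho$, each choice $\bar z$ of $|P|$ tuples from $Z_\varrho$, and each choice $\bar a$ of $|Q|$ tuples from $F_\varrho$, put a soft constraint $(Z_\varrho,F_\varrho)$ of weight $w$ on $t(\bar z;\bar a)$. Let $M\ge1$ bound the number of these soft constraints.

The gadget is infeasible if the scope lies outside $Q^*$. Its least cost is $0$ on $P^*$, and lies between $w$ and $Mw$ on $Q^*\setminus P^*$. By Lemma~\ref{le:mixed}(2,3), we can take $c'=Mc$.
\end{proof}

\begin{lemma}\label{le:soft}
Let $\alg C\in\W$ be finite, and let $\Delta$ be a finite set of non-empty relations invariant under $\alg C$. If $\VCSP\Gamma\in\APX$, then $\MinCSP\Delta\in\APX$.
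\end{lemma}

\begin{proof}
Write $\alg C=\alg S/\theta$ for a subalgebra $\alg S$ of a finite power of $\alg A$. Take $P=\theta$ and $Q=S^2$. Then $Q^*=S^2$. Also $P^*=\theta$, because guarded terms do not depend on their unguarded variables in $\alg C$.

Represent each variable over $C$ by a tuple of variables constrained to lie in $S$. For a constraint $R(v_1,\dots,v_r)$ of weight $w$, introduce fresh $v_1',\dots,v_r'$. Impose on them the preimage of $R$ as a hard constraint, and add the soft constraints $(\theta,S^2)(v_i,v_i')$ with weight $w$. The least cost of this gadget is $0$ if the constraint is satisfied, and lies between $w$ and $rw$ otherwise. Now apply Lemma~\ref{le:gadget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:hard}]
Condition (C1) follows from Lemma~\ref{le:mixed}(2) and Theorem~\ref{the:known}(1).

For (C2), we reduce from hypergraph vertex cover, as in~\cite{DKM}. View binary terms as elements of $A^{A^2}$, and take $P=\{x\}$ and $Q=\{x,y\}$. Then $Q^*$ is the set of all binary terms, and $P^*$ is the set of guarded terms $u(x;y)$. Let $c'$ be given by Lemma~\ref{le:gadget}, and fix $k>c'+2$. For a non-empty $X\subseteq\{1,\dots,k\}$, let $\chi_X\in\{x,y\}^k$ have $y$ exactly in the coordinates from $X$. Let $R$ be the subuniverse of $(Q^*)^k$ generated by these tuples. By definition, $R$ meets $(P^*)^k$ only if there is a guarded cube term.

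Suppose that there is none. Given a $k$-uniform hypergraph, take a variable over $Q^*$ for each vertex, with a soft constraint $(P^*,Q^*)$ of weight $1$. Impose $R$ on each edge. Assigning $y$ to a vertex cover and $x$ to its complement is feasible, and the cost is at most the size of the cover. Conversely, the vertices that receive values outside $P^*$ in a feasible assignment form a cover. So vertex cover can be approximated within $c'<k-2$, contradicting Theorem~\ref{the:known}(4).

For (C3), let $\alg C$ be the free algebra of $\W$ on three generators. It is finite. Let $\Delta$ consist of equality, the singletons, and the relation $T\subseteq C^{C^3}$ formed by the ternary term operations of $\alg C$. By Lemma~\ref{le:soft} and Theorem~\ref{the:known}(2), $\Delta$ has an NU polymorphism. Hence it has ternary polymorphisms satisfying the J\'onsson identities for congruence distributivity~\cite{Mitschke}. Applying a ternary polymorphism to the three projections in $T$ shows that it is a term operation of $\alg C$. Therefore $\W$ is congruence distributive. A guarded cube term is a cube term for $\W$, since $\W$ satisfies $u_i(x;y)=u_i(x;x)=x$. So $\W$ has an NU term by~\cite{BIMMVW}.

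For (C4), we use the obstruction from~\cite{CK}. Let $\alg C$ be the free algebra of $\W$ on $x_1,\dots,x_n$. Let $\Delta$ consist of the graphs of the automorphisms that permute the generators; it includes equality. Under the UGC, Lemma~\ref{le:soft} and Theorem~\ref{the:known}(3) give an $n$-ary symmetric polymorphism $g$ of $\Delta$. The element $g(x_1,\dots,x_n)$ is fixed by all these automorphisms. Any term representing it is symmetric in $\W$.
\end{proof}

\section{Conclusion}

We have shown that, under the UGC, every general-valued CSP is either hard to approximate within any constant or reduces to a Min CSP with an NU polymorphism and symmetric polymorphisms of all arities. Conditions (C1)--(C4) separate the two cases. For languages with a trivial soft variety, and for languages whose functions have at most one zero, we obtained a full dichotomy that does not use the UGC.

The main open problem is statement (F). By Theorem~\ref{the:equiv}, a proof of it would complete the classification for all general-valued languages, and no further analysis of hard constraints would be needed. In the terms of~\cite{DKM}, it would suffice to construct, from NU and symmetric polymorphisms, Lipschitz distributions on symmetric polymorphisms that can be sampled and evaluated efficiently.

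Theorem~\ref{the:reduction} also preserves non-constant ratios, and its first part does not use (C4). So any approximation guarantee for all Min CSPs with an NU polymorphism extends to all languages satisfying (C1)--(C3). Finally, our proof of (C2) gives no bound on the arity of a guarded cube term, and it would be useful to have one.

\end{document}
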